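\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\theoremstyle{remark}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\bk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
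\newcommand{\mS}{\mathbb{S}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\unit}{\mathds{1}}
\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\Spch}{\operatorname{Spc}^{\mathrm{h}}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\fmod}{\operatorname{mod}}
\newcommand{\Rep}{\mathtt{Rep}}
\newcommand{\K}{\mathtt{K}}
\newcommand{\D}{\mathtt{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\coev}{\mathrm{coev}}

\title[The Nerves of Steel Conjecture and Schur-finiteness]{The Nerves of Steel Conjecture fails over every rigid 2-ring that is not Schur-finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balmer's Nerves of Steel Conjecture was disproved in \cite{BHR} and \cite{Co}, by two constructions based on Deligne's semisimple categories. We show that freely adjoining a morphism $\unit\to X$ to any rigid 2-ring, for any object $X$ that is not Schur-finite, yields a counterexample. This is optimal: the conjecture holds for all commutative algebras over a rigid 2-ring if and only if the 2-ring is Schur-finite. Otherwise, adjoining one suitable morphism already places continuum many homological primes over a single prime. We also show that a pretannakian category over any field has moderate growth if and only if the conjecture holds for the bounded derived categories of representations of all its affine group schemes.
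\end{abstract}

\maketitle

\section{Introduction}

Balmer has attached two spaces to a rigid tensor-triangulated category $\cK$. The spectrum $\Spc\cK$ of \cite{Ba05} classifies thick tensor ideals, while the homological spectrum $\Spch\cK$ of \cite{Ba20} detects tensor-nilpotence. They are related by a surjection
\[\phi:\Spch\cK\to\Spc\cK.\]
The assertion that $\phi$ is always bijective, see \cite[Remark~5.15]{Ba20} and \cite[Conjecture~5.6]{NVY}, is called the Nerves of Steel Conjecture.

Barthel, Hyslop and Ramzi \cite{BHR} disproved it using the free rational rigid 2-ring on a pointed object. Coulembier \cite[Theorem~3.3.1]{Co} then gave a more elementary counterexample, by adjoining two morphisms out of the unit to Deligne's category $(\Rep\GL)_t$, in characteristic zero and for $t\notin\mZ$. Both proofs depend on the semisimplicity of $(\Rep\GL)_t$. In the other direction, Hyslop \cite{Hy} proved the conjecture for rational rigid 2-rings in which every object is Schur-finite.

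Here we show that these two kinds of results meet. Let $\cK$ be an arbitrary rigid 2-ring, not necessarily linear over a field. Call $X\in\cK$ \emph{Schur-finite} if the identity of some $X^{\otimes d}$ is an integral combination of the other permutations of the factors. Over $\mQ$ this is the usual notion. Let $\cK\{X\}$ be obtained from $\cK$ by freely adjoining a morphism $f:\unit\to X$. We prove that \emph{the conjecture fails for $\cK\{X\}$ whenever $X$ is not Schur-finite} (Theorem~\ref{thm:free}). The theorem of \cite{Co} follows from one instance of this (Example~\ref{ex:Co}). Altogether we obtain a dichotomy (Theorem~\ref{thm:main}). If $\cK$ is Schur-finite, then $\phi$ is bijective for the perfect modules over every commutative algebra in $\Ind\cK$. If it is not, then the fibres of $\phi$ for these algebras have unbounded cardinality, and some $\cK\{Y\}$ already has a fibre with at least $2^{\aleph_0}$ points. The same method gives counterexamples that are bounded derived categories of pretannakian categories, and a characterisation of moderate growth (Theorems~\ref{thm:group} and~\ref{thm:growth}).

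The idea is as follows. If the conjecture held for $\cK\{X\}$ then, locally around a point where $f=0$, some power $f^{\otimes m}$ would vanish on a non-zero object $Z$. This object is built from objects of $\cK$ in a finite number $\ell$ of steps. By turning $Z$ into a local system on a torus, we show that $\Sigma^{-1}X$ can then never acquire $\ell(2m-1)$ linearly independent morphisms from the unit above that point. On the other hand, the non-vanishing of Young symmetrisers provides arbitrarily many.

\begin{remark}
The new content of this paper is Section~\ref{sec:counter}. We claim no novelty for the implication from Schur-finiteness to the conjecture. Over $\mQ$ it is due to Hyslop, and an integral version is the subject of the recent preprint \cite{Ba26}, whose text we have not been able to consult. We include a proof so that it is available for the definition used here. In Section~\ref{sec:counter}, the use of symmetric algebras to produce independent morphisms from the unit is modelled on Deligne's argument in \cite{De02}. The use of ghost maps between Koszul objects to bound levels is modelled on \cite{BIKO}. Levels and tensor-nilpotence were previously related, for commutative rings, in \cite{AIN}.
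\end{remark}

\section{Preliminaries}

\subsubsection{Conventions}
A \emph{rigid 2-ring} is an essentially small, idempotent complete, stable symmetric monoidal $\infty$-category, with biexact tensor product, in which every object $X$ has a dual $X^\ast$. A \emph{tensor functor} between rigid 2-rings is an exact symmetric monoidal functor. A rigid 2-ring $\cK$ consists of the compact objects in the rigidly-compactly generated category $\Ind\cK$, so its homotopy category falls under the conjecture as formulated in \cite{Co, NVY}.

Equalities of morphisms are understood in the homotopy category. We write $Z$ for $\id_Z$, and often keep the same symbol for the image of an object or morphism under a tensor functor. A \emph{vector} of $X$ is a morphism $\unit\to X$.

\subsection{Constructions of rigid 2-rings}

\subsubsection{}\label{free}
Let $A$ be a commutative algebra in $\Ind\cK$. The thick subcategory $\Perf(A)$ of $A$-modules generated by the $A\otimes Y$, for $Y\in\cK$, is a rigid 2-ring. Extensions of a tensor functor $F:\cK\to\cM$ to $\Perf(A)$ correspond to algebra morphisms $F(A)\to\unit$ in $\Ind\cM$, see \cite[\S 4.8.5]{Lu}.

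We write $\mP(Y)=\bigoplus_{m\ge0}(Y^{\otimes m})_{hS_m}$ for the free commutative algebra on $Y$, and set
\[\cK\{X\}:=\Perf(\mP(X^\ast)).\]
The inclusion $X^\ast\to\mP(X^\ast)$ defines the \emph{universal vector} $f:\unit\to X$ in $\cK\{X\}$. Up to isomorphism, the extensions of $F$ to $\cK\{X\}$ are classified by the image of $f$, which can be any vector of $F(X)$. In particular, $f\mapsto0$ defines a retraction $\varepsilon:\cK\{X\}\to\cK$.

\subsubsection{}\label{complexes}
For a thick tensor ideal $\cQ\subset\cK$, we write $\cK/\cQ$ for the idempotent completion of the Verdier quotient. It is a rigid 2-ring, and a morphism of $\cK$ vanishes in it if and only if it factors through an object of $\cQ$.

For an essentially small, idempotent complete, additive rigid symmetric monoidal category $\cA$, the bounded complexes form a rigid 2-ring $\K^b(\cA)$. Every additive symmetric monoidal functor from $\cA$ to a rigid 2-ring extends uniquely to a tensor functor on $\K^b(\cA)$, see \cite{Ao} and \cite[\S 7.4]{BCKW}. If $\cA$ is abelian, the quotient by the acyclic complexes is the rigid 2-ring $\D^b(\cA)$.

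\subsubsection{}\label{level}
Given a tensor functor $\cK\to\cL$, an object of $\cL$ has \emph{level at most $\ell$ over $\cK$} if it is a direct summand of an object with a filtration by $\ell$ layers in the image of $\cK$. The objects of finite level form the thick subcategory generated by that image.

We use the ghost lemma in the following form, which is proved by induction on $\ell$, see \cite[Lemma~4.11]{Ro}. If $H_0\to H_1\to\cdots\to H_\ell$ are natural transformations of homological functors on $\cL$, each of which is zero on the image of $\cK$, then their composite is zero on all objects of level at most $\ell$.

\subsection{Homological primes}

\subsubsection{}
We recall some facts from \cite{BKS, Ba20}. The Freyd envelope $\fmod\cK$ of the homotopy category of $\cK$ is abelian, with a right exact tensor product. Each of its objects is the image of a morphism of $\cK$. A \emph{homological prime} $\cB\in\Spch\cK$ is a maximal proper Serre tensor ideal of $\fmod\cK$. It gives a symmetric monoidal homological functor
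\[h_{\cB}:\cK\to(\fmod\cK)/\cB,\]
and $\phi(\cB)$ is the prime consisting of the objects killed by $h_\cB$. The map $\phi$ is surjective by \cite[Corollary~3.9]{Ba20}.

We say that a morphism $g$ is \emph{zero at $\cB$}, or \emph{monic at $\cB$}, if $h_\cB(g)$ is zero, or a monomorphism. No vector is both. Objects of $\cK$ are rigid, so they are flat in $\fmod\cK$ and in its quotients. Hence if a vector $s$ is monic at $\cB$, then so is every $s\otimes Z$, and $s\otimes g$ is zero at $\cB$ only if $g$ is. In particular, the vectors that are monic at $\cB$ are closed under tensor products.

For a tensor functor $F:\cK\to\cL$ and $\cB'\in\Spch\cL$, the preimage $\cB=F^{-1}\cB'$ under the exact functor $\fmod\cK\to\fmod\cL$ is a homological prime, see \cite[Theorem~5.10]{Ba20b}. We say that $\cB'$ lies \emph{above} $\cB$. In this case $\phi(\cB)=F^{-1}\phi(\cB')$, and $g$ is zero, or monic, at $\cB$ if and only if $F(g)$ is so at $\cB'$.

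The next lemma is a convenient form of the argument behind the nilpotence theorem in \cite{Ba20}.

\begin{lemma}\label{lem:primes}
Let $\cK$ be a rigid 2-ring and $\cB,\cB'\in\Spch\cK$.
\begin{enumerate}
\item Let $S$ be a non-empty set of vectors such that no finite tensor product of members of $S$, repetitions allowed, is zero. Then there is a homological prime at which all members of $S$ are monic.
\item For every morphism $g$ there is a vector $g^\perp$ that is monic at precisely those homological primes at which $g$ is zero.
\item If every vector that is monic at $\cB$ is monic at $\cB'$, then $\cB=\cB'$.
\item A vector that is not monic at $\cB$ has a tensor power that is zero at $\cB$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we may assume that $S$ is closed under tensor products. Let $\cI$ consist of the $M\in\fmod\cK$ with $M\otimes s=0$ for some $s\in S$. This class is closed under quotients and under tensoring with any object. By flatness it is closed under subobjects. If $0\to M'\to M\to M''\to0$ is exact, with $M'\otimes s'=0$ and $M''\otimes s''=0$, then $M\otimes s''\otimes s'=0$. So $\cI$ is a Serre tensor ideal, and $\unit\notin\cI$. For $s:\unit\to Y$ in $S$, the composite of $(\ker s)\otimes s$ with the monomorphism $(\ker s)\otimes Y\to Y$ is zero, so $\ker s\in\cI$. Any maximal proper Serre tensor ideal containing $\cI$ is as required.

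For (2), replace $g:Y\to Y'$ by its adjoint $Y\otimes (Y')^\ast\to\unit$, and let $g^\perp$ be the morphism from $\unit$ to its cone. In the situation of (3), part (2) shows that every morphism that is zero at $\cB$ is zero at $\cB'$. Thus $\cB\subset\cB'$, and equality follows from maximality.

For (4), suppose that no tensor power of the vector $s$ is zero at $\cB$. Then (1) applies to the set consisting of $s$ and all vectors that are monic at $\cB$. By (3), the resulting homological prime is $\cB$.
\end{proof}

\subsection{Schur-finiteness}

We call an element of $\mZ S_d$ \emph{normalised} if its coefficient at the identity permutation is $1$.

\begin{definition}
An object $X$ of an additive symmetric monoidal category is \emph{Schur-finite} if, for some $d\ge1$, a normalised element of $\mZ S_d$ acts as zero on $X^{\otimes d}$. The category is Schur-finite if all its objects are. An object $X$ of a rigid 2-ring is \emph{Schur-finite at $\cB$} if $h_\cB(X)$ is Schur-finite.
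\end{definition}

\subsubsection{}\label{growth}
These notions are invariant under $X\mapsto\Sigma X$, which twists the action of $S_d$ by the sign. Young symmetrisers are normalised, and every non-zero ideal of $\mQ S_d$ contains one. So in a $\mQ$-linear idempotent complete category, $X$ is Schur-finite if and only if a Schur functor kills it.

A \emph{pretannakian category} over a field $\bk$ is an essentially small $\bk$-linear abelian rigid symmetric monoidal category, with $\End(\unit)=\bk$, in which all objects have finite length. It has \emph{moderate growth} if, for each object $X$, the length of $X^{\otimes n}$ is bounded by an exponential function of $n$. This is equivalent to being Schur-finite, by \cite[Proposition~0.5]{De02} in characteristic zero and by \cite[Corollary~4.11]{CEO} in positive characteristic, where antisymmetrisers serve as the normalised elements.

\begin{lemma}\label{lem:local}
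If $X\in\cK$ is not Schur-finite, then there is a homological prime at which $X$ is not Schur-finite.
\end{lemma}
\begin{proof}
The action of a normalised element of $\mZ S_d$ is adjoint to a non-zero vector of $X^{\otimes d}\otimes(X^\ast)^{\otimes d}$. Up to isomorphism, these vectors are closed under tensor products. By Lemma~\ref{lem:primes}(1), they are all monic, and so non-zero, at some homological prime.
\end{proof}

\section{Counterexamples}\label{sec:counter}

Throughout this section $\cK$ is a rigid 2-ring and $X\in\cK$.

\subsection{Construction of independent vectors}

\subsubsection{}\label{generic}
Let $A$ be a commutative algebra in $\Ind\cK$ with a morphism $j:X^\ast\to A$. We call $A$ \emph{generic} for $X$ if, for every $m\ge1$, the endomorphism $\sum_{\sigma\in S_m}\sigma$ of $(X^\ast)^{\otimes m}$ factors through the $m$-fold product $j^m:(X^\ast)^{\otimes m}\to A$.

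The algebra $\mP(X^\ast)$ is generic. Indeed, for an object $Y$ with an action of a finite group $G$, the composite of $Y\to Y_{hG}$ with the transfer $Y_{hG}\to Y$ is $\sum_{g\in G}g$, see \cite[\S 6.1.6]{Lu}.

The $n$ copies of $j$ define vectors $v_1,\dots,v_n$ of $X$ in $\Perf(A^{\otimes n})$.

\begin{lemma}\label{lem:transfer}
Let $A$ be generic for $X$, and let $g:X^{\otimes nm}\to Y$ be a morphism in $\cK$ such that
\[g\circ(v_1^{\otimes m}\otimes\cdots\otimes v_n^{\otimes m})=0\quad\text{in }\Perf(A^{\otimes n}).\]
Then $g\circ r=0$ in $\cK$, where $r$ is the sum of the elements of $(S_m)^n\subset S_{nm}$.
\end{lemma}
\begin{proof}
Vectors of $Y$ in $\Perf(A^{\otimes n})$ correspond to morphisms $Y^\ast\to A^{\otimes n}$ in $\Ind\cK$. The displayed vector corresponds to $(j^m)^{\otimes n}\circ g^\ast$. Since $r^\ast$ factors through $(j^m)^{\otimes n}$, we find $r^\ast\circ g^\ast=0$.
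\end{proof}

\begin{definition}\label{def:indep}
Vectors $v_1,\dots,v_n$ of $X$ are \emph{independent at} a homological prime if there are a vector $\omega:\unit\to U$ that is monic at this prime and morphisms $\lambda_1,\dots,\lambda_n:X\to U$ with $\lambda_i\circ v_k=\delta_{ik}\,\omega$.
\end{definition}

\begin{proposition}\label{prop:indep}
Suppose that $X$ is not Schur-finite at $\cB$ and that $A$ is generic for $X$. For every $n\ge1$, the vectors $v_1,\dots,v_n$ are independent at some homological prime of $\Perf(A^{\otimes n})$ above $\cB$.
\end{proposition}
\begin{proof}
Let $a\in\mZ S_n$ be the antisymmetriser. Put $U=X^{\otimes n}$ and
\[\omega=a\circ(v_1\otimes\cdots\otimes v_n),\qquad \lambda_i=a\circ(v_1\otimes\cdots\otimes v_{i-1}\otimes X\otimes v_{i+1}\otimes\cdots\otimes v_n).\]
A tensor product of vectors with a repeated factor is fixed by a transposition $\tau$, and $a\in\mZ S_n(1-\tau)$. Hence $\lambda_i\circ v_k=\delta_{ik}\,\omega$.

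By Lemma~\ref{lem:primes}(1) and (3), it remains to show that $s\otimes\omega^{\otimes m}\neq0$ for all $m\ge1$ and all vectors $s$ in $\cK$ that are monic at $\cB$. Arrange the factors of $X^{\otimes nm}$ in $n$ rows of length $m$, and let $c\in\mZ S_{nm}$ be the product of the antisymmetrisers of the columns. Up to reordering the factors,
\[\omega^{\otimes m}=c\circ(v_1^{\otimes m}\otimes\cdots\otimes v_n^{\otimes m}).\]
If $s\otimes\omega^{\otimes m}=0$, then Lemma~\ref{lem:transfer} with $g=s\otimes c$ gives $s\otimes cr=0$ in $\cK$. So the Young symmetriser $cr$, which is normalised, is zero at $\cB$. This contradicts the assumption on $X$.
\end{proof}

\subsection{Local systems on a torus}

\subsubsection{}
Let $\cM$ be a rigid 2-ring, and let $T=T^n=(S^1)^n=B\mZ^n$, with base point $o$. The functors $T\to\cM$ form a rigid 2-ring $\cM^T$ under the pointwise tensor product. We regard objects of $\cM$ as constant functors, and write $Z\mapsto Z_o$ for evaluation at $o$. Both operations are tensor functors.

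Since $T$ is a finite complex, the limit over $T$ is an exact functor $\Gamma:\cM^T\to\cM$. Exactness of the tensor product gives the projection formula $\Gamma(Y\otimes Z)\cong Y\otimes\Gamma Z$ for $Y\in\cM$. It also gives the K\"unneth formula $\Gamma(Z\boxtimes Z')\cong\Gamma Z\otimes\Gamma Z'$ on a product of two tori.

The $i$th projection $T\to S^1$ is a stable cohomotopy class of degree one. Via the tensor functor from finite spectra to $\cM$, it defines a morphism $u_i:\unit\to\Sigma\unit$ in $\cM^T$ with $(u_i)_o=0$. The $u_i$ anticommute, and $u_i^2=0$ because the diagonal $S^1\to S^1\wedge S^1$ is null-homotopic. For $I\subset\{1,\dots,n\}$, we let $u_I:\unit\to\Sigma^{|I|}\unit$ be the product of the $u_i$ with $i\in I$, in increasing order.

\begin{lemma}\label{lem:unipotent}
Let $\cP\subset\cM$ be a thick tensor ideal and $Z\in\cM^T$. If $Z_o\in\cP$ then $\Gamma Z\in\cP$. The converse holds if $Z$ has finite level over $\cM$.
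\end{lemma}
\begin{proof}
For $n=1$, the object $\Gamma Z$ is the fibre of $\gamma-1:Z_o\to Z_o$, where $\gamma$ is the monodromy. This gives the first claim. The natural endomorphism $\gamma-1$ is zero on constant objects, so it is nilpotent if $Z$ has finite level. If also $\Gamma Z\in\cP$, then $\gamma-1$ is both nilpotent and invertible in $\cM/\cP$, so $Z_o\in\cP$.

For general $n$, apply this to the object of $\cM^{S^1}$ obtained from $Z$ by taking the limit over the last $n-1$ circles, and use induction. This object has finite level if $Z$ does, since the partial limit is exact and preserves constant objects.
\end{proof}

\subsubsection{}
Let $m\ge1$ and let $J\subset\{1,\dots,n\}$ have $2m-1$ elements. With $I$ running over the $m$-element subsets of $J$, we form the cofibre sequences
\[F_J\xrightarrow{\ \xi_J\ }\unit\xrightarrow{(u_I)}\bigoplus_I\Sigma^m\unit\qquad\text{and}\qquad\bigoplus_I\Sigma^{-m}\unit\xrightarrow{(u_I)}\unit\xrightarrow{\ \iota_J\ }C_J.\]
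They are obtained, by pullback and change of coefficients, from local systems of finite spectra on the torus $(S^1)^J$.

\begin{lemma}\label{lem:ghost}
The limit of $\iota_J\circ\xi_J$ over $(S^1)^J$ is the zero morphism of spectra.
\end{lemma}
\begin{proof}
In this proof $\Gamma$ is the limit over $(S^1)^J$. By the K\"unneth formula, the classes $u_E$ identify $\Gamma\unit$ with $\bigoplus_{E\subset J}\Sigma^{-|E|}\mS$. The morphism $\Gamma u_I$ is multiplication by $u_I$. It maps the summand $E$ by $\pm1$ to the summand $I\cup E$ if $I\cap E=\varnothing$, and is zero on it otherwise.

If $|E|<m$, then there is an $m$-element subset $I\subset J$ disjoint from $E$. The projection onto the summand $E$ then factors through $\Gamma u_I$, so its composite with $\Gamma\xi_J$ is zero. If $|E|\ge m$, then $E$ contains an $m$-element subset $I$. The inclusion of the summand $E$ then factors through $\Gamma u_I$, so its composite with $\Gamma\iota_J$ is zero. Together, these give $\Gamma\iota_J\circ\Gamma\xi_J=0$.
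\end{proof}

\begin{proposition}\label{prop:torus}
Let $\ell,m\ge1$ and $n=\ell(2m-1)$. Let $\cB\in\Spch\cM$, and let $\cQ\subset\cM^T$ be the thick tensor ideal of all $W$ with $W_o\in\phi(\cB)$. Let $w:\unit\to U$ be a vector in $\cM$ that is monic at $\cB$, and let $Z\in\cM^T$ have level at most $\ell$ over $\cM$. If
\[w\otimes u_I\otimes Z=0\quad\text{in }\cM^T/\cQ\qquad\text{for all $I$ with }|I|=m,\]
then $Z\in\cQ$.
\end{proposition}
\begin{proof}
Put $H=h_\cB\circ\Gamma$. By Lemma~\ref{lem:unipotent}, this homological functor kills $\cQ$, so it is defined on the Verdier quotient. Divide $\{1,\dots,n\}$ into blocks $J_1,\dots,J_\ell$ of size $2m-1$. Let $\xi:F\to\unit$ be the tensor product of the $\xi_{J_k}$, and let $\iota:\unit\to C$ be the tensor product of the $\iota_{J_k}$.

For $0\le k\le\ell$, consider the homological functor
\[H_k=H(C_{J_1}\otimes\cdots\otimes C_{J_k}\otimes F_{J_{k+1}}\otimes\cdots\otimes F_{J_\ell}\otimes-).\]
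The morphism $\iota_{J_k}\circ\xi_{J_k}$ induces a transformation $H_{k-1}\to H_k$. By the K\"unneth formula and Lemma~\ref{lem:ghost}, it is zero on constant objects. As $U^{\otimes\ell}\otimes Z$ has level at most $\ell$, the ghost lemma from \ref{level} gives
\begin{equation}\label{eq:ghost}
H\bigl(U^{\otimes\ell}\otimes(\iota\circ\xi)\otimes Z\bigr)=0.
\end{equation}

We now work in $\cM^T/\cQ$. By assumption, for each block $J$ the morphism $w\otimes Z$ lifts along $\xi_J$ to a morphism $Z\to U\otimes F_J\otimes Z$. It also extends along $\iota_J$ to a morphism $C_J\otimes Z\to U\otimes Z$. Applying the $\ell$ lifts successively to the factor $Z$, and likewise the $\ell$ extensions, we obtain
\[\alpha:Z\to U^{\otimes\ell}\otimes F\otimes Z\qquad\text{and}\qquad\beta:C\otimes Z\to U^{\otimes\ell}\otimes Z\]
with $(U^{\otimes\ell}\otimes\xi\otimes Z)\circ\alpha=w^{\otimes\ell}\otimes Z=\beta\circ(\iota\otimes Z)$. Therefore
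\[w^{\otimes2\ell}\otimes Z=(U^{\otimes\ell}\otimes\beta)\circ\bigl(U^{\otimes\ell}\otimes(\iota\circ\xi)\otimes Z\bigr)\circ\alpha.\]
By \eqref{eq:ghost} and the projection formula, $w^{\otimes2\ell}\otimes\Gamma Z$ is zero at $\cB$. It is also monic at $\cB$, so $\Gamma Z\in\phi(\cB)$. Lemma~\ref{lem:unipotent} now shows that $Z\in\cQ$.
\end{proof}

\subsection{The counterexamples}

We first isolate what our two constructions have in common.

\begin{proposition}\label{prop:criterion}
Let $\cK\to\cL\xrightarrow{\varepsilon}\cK$ be tensor functors whose composite is the identity, such that every object of $\cL$ has finite level over $\cK$. Let $f:\unit\to\Sigma X$ be a morphism in $\cL$, let $\cB\in\Spch\cK$, and put $\cB_0=\varepsilon^{-1}\cB$. Suppose that for every $n\ge1$ there are tensor functors $\cK\to\cM$ and $\Phi:\cL\to\cM^{T^n}$ with the following properties.
\begin{enumerate}
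\item The restriction of $\Phi$ to $\cK$ is the composite $\cK\to\cM\to\cM^{T^n}$.
\item The functor $\Phi(-)_o$ is isomorphic to the composite $\cL\xrightarrow{\varepsilon}\cK\to\cM$.
\item We have $\Phi(f)=\sum_iu_i\otimes v_i$, for vectors $v_1,\dots,v_n$ of $X$ in $\cM$ that are independent at some homological prime $\cB'$ above $\cB$.
\end{enumerate}
Then $\cL$ has a homological prime $\cB_1$ above $\cB$, with $\phi(\cB_1)=\phi(\cB_0)$, at which $f$ is monic.
\end{proposition}
\begin{proof}
Put $\cP=\phi(\cB_0)$. Let $S$ be the set of vectors in $\cL/\cP$ consisting of $f$, the vectors from $\cK$ that are monic at $\cB$, and the coevaluations $\coev_Z$ for $Z\in\cL\setminus\cP$.

Suppose that a tensor product of members of $S$ is zero. As $\cP$ is prime, we then find $m\ge1$, an object $Z\notin\cP$ and a vector $s$ in $\cK$, monic at $\cB$, such that $s\otimes f^{\otimes m}\otimes Z$ factors through an object of $\cP$. Let $Z$ have level at most $\ell$, and take $\cM$ and $\Phi$ for $n=\ell(2m-1)$. Let $\cQ\subset\cM^T$ be the ideal associated to $\cB'$ in Proposition~\ref{prop:torus}. By (1), $\Phi(Z)$ has level at most $\ell$ over $\cM$. By (2), we have $\Phi^{-1}\cQ=\cP$. Hence
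\[s\otimes\Phi(f)^{\otimes m}\otimes\Phi(Z)=0\quad\text{in }\cM^T/\cQ.\]
Take $\omega$ and $\lambda_i$ as in Definition~\ref{def:indep}. By (3), we have $(\Sigma\unit\otimes\lambda_i)\circ\Phi(f)=u_i\otimes\omega$. For $|I|=m$, composing the displayed morphism with the tensor product of the $\lambda_i$, $i\in I$, therefore gives
\[s\otimes\omega^{\otimes m}\otimes u_I\otimes\Phi(Z)=0\quad\text{in }\cM^T/\cQ.\]
Proposition~\ref{prop:torus}, with $w=s\otimes\omega^{\otimes m}$, shows that $\Phi(Z)\in\cQ$. This contradicts $Z\notin\cP$.

By Lemma~\ref{lem:primes}(1), all members of $S$ are thus monic at some homological prime of $\cL/\cP$. Let $\cB_1\in\Spch\cL$ be its preimage. Then $\phi(\cB_1)$ contains $\cP$. It contains no $Z\notin\cP$, because $\coev_Z$ is monic at $\cB_1$. Finally, $\cB_1$ lies above $\cB$ by Lemma~\ref{lem:primes}(3).
\end{proof}

\begin{theorem}\label{thm:free}
If $X\in\cK$ is not Schur-finite, then $\phi:\Spch\cK\{X\}\to\Spc\cK\{X\}$ is not injective.

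More precisely, suppose that $X$ is not Schur-finite at $\cB$, and put $\cB_0=\varepsilon^{-1}\cB$. Then $\cK\{X\}$ has a homological prime $\cB_1$ above $\cB$, with $\phi(\cB_1)=\phi(\cB_0)$, such that the universal vector $f$ is monic at $\cB_1$, whereas it is zero at $\cB_0$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:local}, it suffices to prove the second statement. The object $X'=\Sigma^{-1}X$ is not Schur-finite at $\cB$ either. We apply Proposition~\ref{prop:criterion} to $\cL=\cK\{X\}$ and $f:\unit\to\Sigma X'$.

Given $n$, Proposition~\ref{prop:indep} for $A=\mP((X')^\ast)$ provides $\cK\to\cM$ and vectors $v_1,\dots,v_n$ of $X'$ in $\cM$ that are independent at a homological prime above $\cB$. By \ref{free}, the functor $\cK\to\cM^T$ extends to $\Phi:\cK\{X\}\to\cM^T$ with $\Phi(f)=\sum_iu_i\otimes v_i$. Conditions (1) and (3) hold by construction. Condition (2) holds since both functors extend $\cK\to\cM$ and send $f$ to zero.
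\end{proof}

\begin{example}\label{ex:Co}
Let $\bk$ be a field of characteristic zero and $t\in\bk$. As in \cite[\S 3.1]{Co}, let $\cC_t$ be the universal idempotent complete $\bk$-linear additive rigid symmetric monoidal category on an object of dimension $t$ with two vectors whose tensor product is zero. Take $\cK=\K^b((\Rep\GL)_t)$, see \cite[\S 10]{De07}. Its generator $X_t$ is not Schur-finite, as $\End(X_t^{\otimes d})=\bk S_d$.

The algebra $\mP(X_t^\ast)$ is a direct sum of objects of $(\Rep\GL)_t$. So the direct summands in $\cK\{X_t\}$ of objects from $(\Rep\GL)_t$ have discrete mapping spaces, and form an ordinary category. Sending the two vectors of $\cC_t$ to $f$ and $0$ therefore defines a tensor functor $\K^b(\cC_t)\to\cK\{X_t\}$. The preimages of $\cB_0$ and $\cB_1$ lie in one fibre of $\phi$, and the first vector distinguishes them. This recovers \cite[Theorem~3.3.1]{Co}, without the assumption $t\notin\mZ$.
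\end{example}

\subsubsection{}
Let $\cT$ be a pretannakian category. An affine group scheme $G$ in $\cT$ is given by a commutative Hopf algebra in $\Ind\cT$. Its comodules in $\cT$ form a pretannakian category $\Rep_\cT G$. For $X\in\cT$, let $G_X$ be the additive group of $X$. Its Hopf algebra is the ordinary symmetric algebra $\Sym(X^\ast)$, with $X^\ast$ primitive, so that $G_X(B)=\Hom(\unit,B\otimes X)$ for a commutative algebra $B$ in $\Ind\cT$.

\begin{theorem}\label{thm:group}
Let $\cT$ be a pretannakian category over any field. If $X\in\cT$ is not Schur-finite, then $\phi$ is not injective for $\D^b(\Rep_\cT G_X)$.
\end{theorem}
\begin{proof}
Put $\cK=\D^b(\cT)$ and $\cL=\D^b(\Rep_\cT G_X)$. Trivial representations and the forgetful functor give tensor functors $\cK\to\cL\xrightarrow{\varepsilon}\cK$. For a representation $V$, the preimages of the $V\otimes\Sym^{\le i}(X^\ast)$ under the coaction form a finite filtration with trivial layers, since $\Sym(X^\ast)$ is a connected graded coalgebra. So every object of $\cL$ has finite level over $\cK$.

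Let $f:\unit\to\Sigma X$ in $\cL$ be the class of the extension
\[0\to X\to E\to\unit\to0,\]
where $E=X\oplus\unit$ and a point $g$ of $G_X$ acts by $(x,c)\mapsto(x+cg,c)$. Then $\varepsilon(f)=0$. By Lemma~\ref{lem:local}, there is $\cB\in\Spch\cK$ at which $X$ is not Schur-finite. It now suffices to verify the conditions of Proposition~\ref{prop:criterion}.

Via $\Ind\cT\to\Ind\cK$, we view $A=\Sym(X^\ast)$ as a commutative algebra in $\Ind\cK$. It is generic for $X$, because the symmetriser factors through the coinvariants. Put $B=A^{\otimes n}$ and $\cM=\Perf(B)$. By Proposition~\ref{prop:indep}, the vectors $v_1,\dots,v_n$ are independent at a homological prime above $\cB$.

The objects $B\otimes V\in\cM$, for $V\in\cT$, have discrete mapping spaces, and form the ordinary category of such $B$-modules in $\Ind\cT$. The $v_i$ are elements of the commutative group $G_X(B)$. For $V\in\Rep_\cT G_X$, they thus define an action of $\mZ^n$ on $B\otimes V$, which is natural in $V$ and compatible with tensor products. By \ref{complexes}, we obtain a tensor functor $\K^b(\Rep_\cT G_X)\to\cM^T$. Its composite with evaluation at $o$ factors through $\D^b(\cT)$. As evaluation at $o$ is conservative, the functor kills acyclic complexes. It therefore descends to $\Phi:\cL\to\cM^T$, which satisfies (1) and (2).

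The image under $\Phi$ of the above extension is the pushout, along $(v_1,\dots,v_n):\unit^{\oplus n}\to X$, of the extension of $\unit$ by $\unit^{\oplus n}$ on which $g\in\mZ^n$ acts by $(x,c)\mapsto(x+cg,c)$. Up to a sign convention, the class of the latter is $(u_1,\dots,u_n)$. After replacing $f$ by $-f$ if necessary, (3) holds as well.
\end{proof}

\subsection{The size of the fibres}

\begin{lemma}\label{lem:UX}
Suppose that $X$ is not Schur-finite at $\cB$, and let $n\ge1$. Then there are a tensor functor $\cK\to\cM$ and $n$ vectors of $X$ in $\cM$ that are independent at a homological prime above $\cB$, with $U=X$ in Definition~\ref{def:indep}.
\end{lemma}
\begin{proof}
Start from the rigid 2-ring $\cM$, the homological prime $\cB'$ and the morphisms $v_i$, $\lambda_i$ and $\omega:\unit\to U$ given by Proposition~\ref{prop:indep}. View the universal vector in $\cM\{U^\ast\otimes X\}$ as a morphism $\psi:U\to X$. We have $(\psi\circ\lambda_i)\circ v_k=\delta_{ik}\,\psi\circ\omega$. So it suffices to show that $\psi\circ\omega$ is monic at a homological prime above $\cB'$.

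Otherwise, Lemma~\ref{lem:primes} gives $s\otimes(\psi\circ\omega)^{\otimes m}=0$, for some $m\ge1$ and some vector $s$ in $\cM$ that is monic at $\cB'$. By Lemma~\ref{lem:transfer}, the composite of $s\otimes(\omega^\ast\otimes X)^{\otimes m}$ with the symmetriser of $(U^\ast\otimes X)^{\otimes m}$ is then zero in $\cM$. As $(\omega^\ast)^{\otimes m}$ is invariant under permutations, this says that $s\otimes\omega^{\otimes m}\otimes r=0$, where $r$ is the symmetriser of $X^{\otimes m}$. Hence $r$ is zero at $\cB'$, and so at $\cB$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:size}
Suppose that $X\in\cK$ is not Schur-finite.
\begin{enumerate}
\item For every set $I$, the map $\phi$ for $\Perf(\mP(\bigoplus_IX^\ast))$ has a fibre with at least $2^{|I|}$ points.
\item For $Y=X^{\otimes2}\oplus(X^\ast\otimes X^{\otimes3})\oplus(X^\ast\otimes X^{\otimes2})$, the map $\phi$ for $\cK\{Y\}$ has a fibre with at least $2^{\aleph_0}$ points.
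\end{enumerate}
\end{theorem}
\begin{proof}
Choose $\cB$ at which $X$ is not Schur-finite. The category in (1) has universal vectors $f_i$ of $X$, for $i\in I$. For $E\subset I$, consider the tensor functor from it to $\cK\{X\}$ that sends $f_i$ to $f$ if $i\in E$, and to $0$ otherwise. With notation as in Theorem~\ref{thm:free}, the preimage of $\cB_0$ does not depend on $E$. So the preimages of $\cB_1$ all lie in one fibre. They are distinct, since $E$ is the set of $i$ for which $f_i$ is monic.

For (2), the universal vector in $\cK\{Y\}$ amounts to three morphisms
\[x:\unit\to X^{\otimes2},\qquad y:X\to X^{\otimes3},\qquad z:X\to X^{\otimes2}.\]
Define vectors $x_1=x$, $x_{k+1}=(y\otimes\id)\circ x_k$ and $s_k=(z\otimes\id)\circ x_k$, where $y$ and $z$ act on the first tensor factor. Let $\cP=\phi(\varepsilon^{-1}\cB)\in\Spc\cK\{Y\}$. We show that for every set $E$ of positive integers there is a point of $\phi^{-1}(\cP)$ at which $s_k$ is monic for $k\in E$ and zero for $k\notin E$.

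We first arrange this for all $k\le n$, with $n$ given. Take $\cM$, a homological prime $\cB'$ above $\cB$, and $v_i$, $\lambda_i$, $\omega$ as in Lemma~\ref{lem:UX}. Theorem~\ref{thm:free}, applied to $\cM$ and $\cB'$, gives homological primes $\cB'_0$ and $\cB'_1$ of $\cM\{X\}$ in one fibre, such that $f$ and $\omega$ are monic at $\cB'_1$. Define $\Psi:\cK\{Y\}\to\cM\{X\}$ by
\[x\mapsto v_1\otimes f,\qquad y\mapsto\sum_{i<n}v_{i+1}\otimes\lambda_i\otimes f,\qquad z\mapsto\sum_{i\in E,\ i\le n}\lambda_i\otimes f.\]
All three images vanish under $f\mapsto0$. Hence $\Psi^{-1}\cB'_0=\varepsilon^{-1}\cB$, and so $\phi(\Psi^{-1}\cB'_1)=\cP$. For $k\le n$, induction gives $\Psi(x_k)=v_k\otimes(\omega\otimes f)^{\otimes(k-1)}\otimes f$. Thus $\Psi(s_k)$ equals $(\omega\otimes f)^{\otimes k}\otimes f$ if $k\in E$, and is zero otherwise. So $\Psi^{-1}\cB'_1$ has the required properties for $k\le n$.

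Now consider the set of vectors
\[\{s_k\mid k\in E\}\cup\{s_k^\perp\mid k\notin E\}\cup\{(\id_W)^\perp\mid W\in\cP\}\cup\{\coev_Z\mid Z\notin\cP\}.\]
By Lemma~\ref{lem:primes}(2) and (4), a homological prime lies in $\phi^{-1}(\cP)$ if and only if all vectors in the last two sets are monic at it. By the previous paragraph, any finitely many of the displayed vectors are monic at a common homological prime, so their tensor products are non-zero. Lemma~\ref{lem:primes}(1) concludes the proof.
\end{proof}

\begin{remark}
The bound in (2) cannot be raised. If $\cK$ has countably many isomorphism classes of objects and countable morphism sets, then so does every $\cK\{Y\}$, because $\mP(Y^\ast)$ is a sequential colimit of objects of $\cK$. By Lemma~\ref{lem:primes}(3), $\cK\{Y\}$ then has at most $2^{\aleph_0}$ homological primes.
\end{remark}

\section{The dichotomy}

\subsection{Schur-finite categories}

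The first lemma is a form of the classical fact that the group algebra of the infinite symmetric group is semiprimitive, see \cite{FL}.

\begin{lemma}\label{lem:nonnil}
Let $a\in\mZ S_d$ be normalised and let $p$ be a prime. Then there are $N\ge d$ and $g\in S_N$ such that $ag$ is not nilpotent in $\mF_pS_N$.
\end{lemma}
\begin{proof}
Let $g$ have exactly $d$ cycles, of distinct lengths prime to $p$, each containing one of $1,\dots,d$. For $1\neq\sigma\in S_d$, the permutation $\sigma g$ has fewer than $d$ cycles. Its $p$-regular part either equals $\sigma g$ or has two cycles of the same length, so it is not conjugate to $g$.

By Brauer's theorem, the irreducible $\overline{\mF}_p$-valued characters of $S_N$ span all functions that depend only on the conjugacy class of the $p$-regular part. One of these functions takes the value $1$ on $g$ and $0$ on all other $\sigma g$. So some character is non-zero on $ag$.
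\end{proof}

In the next proof, the counting argument is Latyshev's \cite{La}. The treatment of extensions follows the rational case in \cite{Ma} and \cite[Theorem~3.7]{Hy}.

\begin{lemma}\label{lem:thick}
The Schur-finite objects of a rigid 2-ring form a thick subcategory.
\end{lemma}
\begin{proof}
Closure under shifts and direct summands is clear. Let $I_N(X)$ be the kernel of $\mZ S_N\to\End(X^{\otimes N})$. These kernels are ideals and $I_N(X)\subset I_{N+1}(X)$. So the coefficients of all their elements form an ideal of $\mZ$, and each of them occurs as a coefficient at the identity. Hence $X$ is Schur-finite if and only if, for every prime $p$, there is $N$ with $I_N(X)\not\subset p\mZ S_N$. In particular, if $\rho_N(X)$ is the minimal number of generators of the abelian group $\mZ S_N/I_N(X)$, then $X$ is Schur-finite as soon as $\rho_N(X)<N!$ for one $N$.

Suppose that $I_d(X)$ contains a normalised element. Modulo $I_N(X)$, a permutation with a decreasing subsequence of length $d$ is then a combination of lexicographically smaller ones, obtained by rearranging that subsequence. The remaining permutations are unions of fewer than $d$ increasing subsequences, so $\rho_N(X)\le d^{2N}$. Expanding $(X\oplus X')^{\otimes N}$ into $2^N$ summands shows that
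\[\rho_N(X\oplus X')\le4^N\max_i\rho_i(X)\rho_{N-i}(X').\]
It follows that direct sums of Schur-finite objects are Schur-finite.

Finally, let $X\to Y\to X'$ be a cofibre sequence with $X$ and $X'$ Schur-finite. Then $Y^{\otimes N}$ has an $S_N$-equivariant filtration with $N+1$ layers, whose direct sum is $(X\oplus X')^{\otimes N}$. So $c\in I_N(X\oplus X')$ implies $c^{N+1}\in I_N(Y)$. For every prime $p$, Lemma~\ref{lem:nonnil} provides such $N$ and $c$ with $c^{N+1}\notin p\mZ S_N$. Hence $Y$ is Schur-finite.
\end{proof}

\begin{proposition}\label{prop:converse}
Let $\cB_0$ and $\cB_1$ be homological primes of a rigid 2-ring with $\phi(\cB_0)=\phi(\cB_1)$. If a vector $f:\unit\to X$ is zero at $\cB_0$ and monic at $\cB_1$, then $X$ is not Schur-finite at $\cB_0$.
\end{proposition}
\begin{proof}
Write $\cP=\phi(\cB_i)$ and $h_i=h_{\cB_i}$. Consider a prime number $p$ as a vector of $\unit$. If it is monic at $\cB_i$, then it acts both monically and nilpotently on the image of its cone, so that cone lies in $\cP$. By Lemma~\ref{lem:primes}(4), $p$ is thus either invertible at both homological primes or nilpotent at both. So the targets of $h_0$ and $h_1$ are linear over a common ring $R$, equal to $\mQ$ or to some $\mZ/p^k$.

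Suppose that $X$ is Schur-finite at $\cB_0$. For some $N$, the annihilator of $h_0(X)^{\otimes N}$ in the artinian ring $RS_N$ is then not nilpotent. This follows from semisimplicity if $R=\mQ$, and from Lemma~\ref{lem:nonnil} otherwise. So the annihilator contains an idempotent $e\neq0$.

Call an object $Y$ \emph{small} if $e$ kills $h_i(Y)^{\otimes N}$. This does not depend on $i$. Indeed, choose $b\in\mZ S_N$ whose image in $RS_N$ is $1-e$ times a unit of $R$. Then the condition says that $b$ acts invertibly on $h_i(Y)^{\otimes N}$, that is, that the cone of $b$ on $Y^{\otimes N}$ lies in $\cP$.

With $C$ the cone of $f$, we have short exact sequences of flat objects
\[0\to h_1(\unit)\to h_1(X)\to h_1(C)\to0,\qquad 0\to h_0(X)\to h_0(C)\to h_0(\Sigma\unit)\to0.\]
For any short exact sequence of flat objects, the $N$th tensor power of the middle term has an $S_N$-stable filtration whose associated graded object is the $N$th tensor power of the sum of the outer terms. Hence, if $X\oplus\unit^{\oplus r}$ is small, the first sequence shows that $C\oplus\unit^{\oplus(r+1)}$ is small. The second then shows that $X\oplus\unit^{\oplus(r+1)}$ is small. Since $X$ is small, it follows by induction that $\unit^{\oplus N}$ is small. But $(\unit^{\oplus N})^{\otimes N}$ has the regular representation $\mZ S_N\otimes\unit$ as a direct summand, and some coefficient of the non-zero idempotent $e$ is a unit of $R$. This is a contradiction.
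\end{proof}

In particular, the hypothesis in the second part of Theorem~\ref{thm:free} is necessary as well as sufficient: the homological prime $\cB_1$ exists if and only if $X$ is not Schur-finite at $\cB$.

\subsection{The main theorems}

\begin{theorem}\label{thm:main}
The following conditions on a rigid 2-ring $\cK$ are equivalent.
\begin{enumerate}
\item The category $\cK$ is Schur-finite.
\item For every commutative algebra $A$ in $\Ind\cK$, the map $\phi$ for $\Perf(A)$ is bijective.
\item For every $X\in\cK$, the map $\phi$ for $\cK\{X\}$ is bijective.
\item For every $X\in\cK$, all fibres of $\phi$ for $\cK\{X\}$ have fewer than $2^{\aleph_0}$ points.
\item One cardinal bounds the fibres of $\phi$ for $\Perf(A)$, for all commutative algebras $A$ in $\Ind\cK$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). Then $\Perf(A)$ is Schur-finite by Lemma~\ref{lem:thick}. If $\cB_0\neq\cB_1$ are two of its homological primes, Lemma~\ref{lem:primes}(3) and (4) provide a vector that is monic at $\cB_1$ and zero at $\cB_0$. Proposition~\ref{prop:converse} then shows that $\phi(\cB_0)\neq\phi(\cB_1)$. As $\phi$ is surjective, (2) holds.

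The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) and (2)$\Rightarrow$(5) are trivial. Each of (4) and (5) implies (1), by Theorem~\ref{thm:size}.
\end{proof}

\begin{remark}
The passage to algebras cannot be omitted. In characteristic zero and for $t\notin\mZ$, the category $\K^b((\Rep\GL)_t)$ is not Schur-finite, but it is semisimple and both of its spectra are points.

Applied to rational geometric motives over a field, Theorem~\ref{thm:main} shows that their conjectured Schur-finiteness, see \cite{Ma, Hy}, is equivalent to the bijectivity of $\phi$ for all commutative algebras in rational motives.
\end{remark}

\begin{theorem}\label{thm:growth}
A pretannakian category $\cT$ over any field has moderate growth if and only if $\phi$ is bijective for $\D^b(\Rep_\cT G)$, for every affine group scheme $G$ in $\cT$.
\end{theorem}
\begin{proof}
By \ref{growth}, moderate growth is equivalent to Schur-finiteness. If $\cT$ is Schur-finite, then so is $\Rep_\cT G$, since the forgetful functor is faithful. By Lemma~\ref{lem:thick}, so is $\D^b(\Rep_\cT G)$, and Theorem~\ref{thm:main} with $A=\unit$ shows that $\phi$ is bijective. The converse is Theorem~\ref{thm:group}.
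\end{proof}

\end{document}
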